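\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\oA}{\overline{\mathcal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The schurity defect of a cyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Schur ring is schurian if each of its basic sets is one orbit of the stabilizer of the
identity in its automorphism group. Evdokimov, Kov\'acs and Ponomarenko found the orders~$n$
for which all Schur rings over $\Z_n$ are schurian. We measure the failure of schurity for
arbitrary~$n$. The orbits inside a basic set are permuted regularly by an abelian group, and we
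determine the least common multiple $e(n)$ of the exponents of these groups. The earlier theorem
is the case $e(n)=1$. We also find the logarithm of the largest number of orbits in a basic set,
up to an absolute constant factor for every~$n$, and asymptotically for almost all~$n$.
\end{abstract}

\section{Introduction}

A {\it Schur ring}, or {\it S-ring}, over a finite group $G$ is a subring $\A$ of the group ring
spanned by the classes of a partition of $G$ that is stable under inversion and has the identity
as a class. The classes are the {\it basic sets}. The group $\aut(\A)$ consists of the
permutations of $G$ that preserve the Cayley graph of every basic set. The orbits of the
stabilizer of the identity in $\aut(\A)$ will be called the {\it orbits of~$\A$}. Each basic set
is a union of them. Following P\"oschel~\cite{P}, one calls $\A$ {\it schurian} if each basic set
is a single orbit, and calls $G$ a {\it Schur group} if all S-rings over $G$ are schurian.

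Cyclic groups of odd prime power order were shown to be Schur in~\cite{P}. Non-schurian S-rings
over cyclic groups were discovered by Evdokimov and Ponomarenko~\cite{EP01}, and the cyclic case
was settled in~\cite{EKP}.\medskip

\noindent{\bf Theorem (Evdokimov, Kov\'acs, Ponomarenko).} {\it The orders of the cyclic Schur
groups are exactly the numbers $p^k$, $pq^k$, $2pq^k$, $pqr$ and $2pqr$, with distinct primes
$p,q,r$ and $k\ge0$.}\medskip

This classification has since been extended to abelian groups: the candidates were listed
in~\cite{EKP2}, and Ryabov~\cite{R} decided the last open cases. A schurity criterion for an
individual S-ring over a cyclic group was given in~\cite{EP16}. These results decide whether
some basic set splits into several orbits. Here we ask in what ways it can split for a given~$n$.

Let $X$ be a basic set of an S-ring $\A$ over the additive group $\Z_n$. The units
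$u\in\Z_n^*$ with $uX=X$ permute the orbits of $\A$ that lie in~$X$.\medskip

\noindent{\bf Definition.} {\it The permutation group induced on these orbits is the defect group
$D(X)$. As $\A$ runs over all S-rings over $\Z_n$ and $X$ over their basic sets, let $e(n)$ be
the least common multiple of the exponents of the groups $D(X)$, and $d(n)$ the largest of their
orders.}\medskip

The group $D(X)$ is regular (Corollary~\ref{defect}). Thus $|D(X)|$ is the number of orbits
in~$X$, and $\Z_n$ is Schur if and only if $e(n)=1$.

For a prime power $t>1$, let $\Omega_t(m)$ be the number of prime powers $p^i$ dividing $m$ for
which $\Z_{p^i}^*$ has an element of order~$t$. Write $n_p$ for the $p$-part of~$n$. Our main
result determines $e(n)$ for every~$n$.

\begin{theorem}\label{main}
A prime power $t>1$ divides $e(n)$ if and only if at least one of the following conditions holds:
\begin{enumerate}
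\item[\rm(1)] $n=n_1n_2$ with coprime $n_1,n_2$ such that $\Omega_t(n_1)\ge2$ and
$\Omega_t(n_2)\ge2$,
\item[\rm(2)] there are distinct primes $p,q,r$ such that $\Omega_t(n_p)\ge1$, $q^2r$ divides $n$,
$q\equiv1\pmod t$ and $r\equiv1\pmod q$.
\end{enumerate}
\end{theorem}

\begin{corollary}
A prime $\ell$ divides the number of orbits in some basic set of some S-ring over $\Z_n$ if and
only if {\rm(1)} or {\rm(2)} holds for $t=\ell$.\qed
\end{corollary}

Either condition, for any $t$, implies condition~(1) for $t=2$. The integers failing the latter
are those of the five families above \cite[Lemma~2.2]{EKP}. So Theorem~\ref{main} contains the
theorem of~\cite{EKP}, which is not used in our proof. For distinct primes $p,q,r,s$ it gives
$e(pqrs)=\gcd(p-1,q-1,r-1,s-1)$. Another example is $e(7^2\cdot13\cdot29)=6$, where the factor~$3$
comes from condition~(2) alone.

Next we turn to the number of orbits. Put
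$$
\Delta(n)=|\{u\in\Z_n^*:\ u^{e(n)}=1\}|.
$$
By Theorem~\ref{main}, this is an explicit arithmetic function.

\begin{theorem}\label{size}
The number of orbits in a basic set of an S-ring over $\Z_n$ divides $\Delta(n)$. Moreover,
\begin{enumerate}
\item[\rm(1)] $\Delta(n)^c\le d(n)\le\Delta(n)$ for all $n$, with an absolute constant $c>0$,
\item[\rm(2)] for each $\varepsilon>0$ there is $C_\varepsilon$ such that
$d(n)\ge\Delta(n)^{1-\varepsilon}e(n)^{-C_\varepsilon}$ for all~$n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{typical}
On a set of integers of density one, $d(n)=(\log n)^{(1+o(1))\log\log\log n}$.
\end{corollary}

We do not obtain an exact formula for $d(n)$, and have not tried to optimize~$c$.

The proof goes as follows. In Section~\ref{s2} an S-ring over $\Z_n$ is encoded by Dirichlet
characters attached to sections of the group, and $D(X)$ is expressed in these terms. The tool
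for this, Theorem~\ref{closure}, is a dual form of the multiplier criterion of~\cite{EP16}, stated
without the quasidensity assumed there. In Section~\ref{s3} we construct S-rings with large
defect groups. For condition~(1) we follow the pattern of~\cite{EP01} and~\cite{EKP}, a generalized
wreath product of two generalized wreath products. For condition~(2) the model is the family of
examples with a normal operand in~\cite{EP12}. In Section~\ref{s4} all other $t$ are excluded. In
those cases the relevant sections can be arranged in a tree, so that every relation between their
characters is a consequence of local ones. Theorem~\ref{size} and Corollary~\ref{typical} are
proved in Section~\ref{s5}. The general statements of Section~\ref{s2} are proved in
Sections~\ref{s6} and~\ref{s7}, independently of Sections~\ref{s3}--\ref{s5}.

Our terminology is that of~\cite{EP12}. In particular, an {\it $\A$-group} is a subgroup that is a
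union of basic sets, a section $U/L$ is an {\it $\A$-section} if $U$ and $L$ are $\A$-groups, and
$\A_{U/L}$ is the S-ring induced on it. Sums and intersections of $\A$-groups are $\A$-groups. We
write $H_p$ for the Sylow $p$-subgroup of $H$, and $1_H$ for the indicator of~$H$.

\section{Atoms and symbols}\label{s2}

Let $G=\Z_n$. We regard an S-ring over $G$ as the space of complex functions that are constant on
its basic sets. A space of functions is an S-ring if and only if it contains $1_{\{0\}}$ and $1_G$
and is closed under pointwise product, convolution and the substitution $x\mapsto-x$. A function
on a section $U/L$ is regarded as an $L$-periodic function on $G$ that vanishes outside~$U$. If
S-rings over $U$ and over $G/L$ induce the same S-ring on $U/L$, then their sum is an S-ring
over~$G$, their {\it generalized wreath product} \cite[Theorem~3.4]{EP12}.

A {\it position} is a prime power $p^i>1$ dividing~$n$. For a subgroup $H$ let $[H]$ be the set of
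positions dividing $|H|$, and put $[U/L]=[U]\setminus[L]$. A {\it $p$-interval} is a set of
positions $\{p^{i+1},\ldots,p^j\}$; its {\it bottom} is $p^{i+1}$, its {\it top} is $p^j$ and its
{\it length} is $j-i$. The sets $[U/L]$ are the unions of intervals belonging to distinct primes.

A {\it character} means a character of $\Z_n^*$, identified with the primitive Dirichlet character
that induces it. We write $\chi=\prod_p\chi_p$, where the conductor of $\chi_p$ is a power of~$p$.
Let $\chi$ have conductor $|U/L|$. The {\it atom} with section $U/L$ and character $\chi$ is the
function $\xi$ that vanishes outside $U$ and satisfies
$$
\xi\bigl(yn/|U|\bigr)=\chi(y),\qquad y\in\Z.
$$
We call $U$ and $L$ its {\it upper} and {\it lower} groups. For $\chi=1$ the atom is $1_U$. Clearly,
\begin{equation}\label{eigen}
\xi(ux)=\chi(u)\xi(x),\qquad u\in\Z_n^*.
\end{equation}
The atoms with upper group $U$ restrict to a basis of the functions on the generators of~$U$.
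Hence the atoms form a basis of all functions on $G$, one that is familiar from number theory.

Let $Y$ be a group of characters whose conductors divide the order of a section~$V$. The atoms
with sections inside $V$ and characters in $Y$ span an S-ring $\C(Y,V)$ over~$V$. By~\eqref{eigen},
these are exactly the cyclotomic S-rings over~$V$.

\begin{lemma}\label{span}
Every S-ring $\A$ over $G$ is spanned by atoms. If an atom with section $U/L$ lies in $\A$, then
$U/L$ is an $\A$-section and $\A_{U/L}$ is normal and cyclotomic. In particular, all subgroups
between $L$ and $U$ are $\A$-groups.
\end{lemma}

Let $\Lambda=\prod_\alpha\Lambda_\alpha$, where $\alpha$ runs over the positions and
$\Lambda_\alpha$ is the group of characters with conductor dividing~$\alpha$. For $y\in\Lambda$,
the {\it character} $\kappa(y)$ of $y$ is the product of its coordinates. A coordinate $y_\alpha$
of conductor $p^b>1$ occupies the interval of length $b$ with top~$\alpha$. The union of these
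intervals is the {\it support} $\supp y$. The elements supported in any given set form a subgroup
of~$\Lambda$.

A {\it symbol} is an element of $\Lambda$ with at most one nontrivial coordinate for each prime.
The symbol of the above atom has coordinate $\chi_p$ at the position $|U_p|$ whenever
$\chi_p\ne1$, and no other nontrivial coordinates. Its character is $\chi$ and its support is
$[U/L]$. A symbol supported in a set $S=[U/L]$ is {\it at the top} of $S$ if each of the intervals
that form its support contains the top of the corresponding interval of~$S$. The term
{\it at the bottom} is defined likewise.

Fix an S-ring $\A$, and let $E=E(\A)$ be the set of symbols of its atoms. We use the following terms.
\begin{itemize}
\item An {\it interval of $\A$} is an interval contained in $\supp s$ for some $s\in E$.
\item A set of positions is {\it dense} if it equals $[U/L]$ for a section in which all subgroups
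between $L$ and $U$ are $\A$-groups.
\item A dense set $S$ is {\it flat} if, for symbols supported in $S$, membership in $E$ depends
only on the character.
\item For positions, $\alpha\preceq\beta$ means that $\beta\in[H]$ implies $\alpha\in[H]$ for every
$\A$-group~$H$. The positions are {\it comparable} if $\alpha\preceq\beta$ or $\beta\preceq\alpha$.
\end{itemize}
Density and flatness are inherited by subsets of the form $[U'/L']$.

\begin{lemma}\label{calc}
In the above notation the following statements hold.
\begin{enumerate}
\item[\rm(1)] An atom lies in $\A$ if and only if its section is an $\A$-section and its symbol lies
in~$E$.
\item[\rm(2)] The support of a symbol in $E$ is dense and flat.
\item[\rm(3)] If $S$ is dense, then the characters of the symbols of $E$ at the top of $S$ form a
group, and the same holds at the bottom. In particular, $E$ is closed under powers.
\item[\rm(4)] Two dense sets with no common prime have dense union if and only if no position of
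one is comparable with a position of the other.
\item[\rm(5)] For any set $T$ of positions, the atoms of $\A$ whose symbols are supported in $T$
span an S-ring $\A[T]$.
\end{enumerate}
\end{lemma}

Let $\oA\supseteq\A$ be the S-ring whose basic sets are the orbits of~$\A$. A {\it shift} is an
element of $\Lambda$ that has a character $\psi$ at $p^h$, the character $\psi^{-1}$ at $p^{h+1}$
and $1$ elsewhere, and whose support is an interval of~$\A$. Let $R$ be the subgroup of $\Lambda$
generated by $E$ and the shifts.

\begin{theorem}\label{closure}
The $\oA$-groups are the $\A$-groups, and the intervals of $\oA$ are the intervals of~$\A$. A symbol
$s$ lies in $E(\oA)$ if and only if $s\in R$, its support is dense, and for each prime the part of
the support at that prime is empty or an interval of~$\A$.
\end{theorem}

For $x\in G$ let $Y_\A(x)$ be the set of characters of the atoms of $\A$ that do not vanish at~$x$.
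It is a group. Indeed, the product of two such atoms with characters $\chi$ and $\chi'$ does not
vanish at $x$, and by~\eqref{eigen} and Lemma~\ref{span} it is a combination of atoms of $\A$ with
character~$\chi\chi'$.

\begin{corollary}\label{defect}
Let $X$ be a basic set of $\A$ and $x\in X$. Then $D(X)$ is regular and isomorphic to
$Y_{\oA}(x)/Y_\A(x)$.
\end{corollary}
\begin{proof}
By~\eqref{eigen} and Lemma~\ref{span}, the group $\Z_n^*$ permutes the basic sets of $\A$, and the
stabilizer of $X$ is the annihilator of $Y_\A(x)$. The same applies to $\oA$ and the orbit $O$
containing~$x$. So it suffices to prove that $D(X)$ is transitive. The indicator of $\bigcup_u uO$
is a $\Z_n^*$-invariant element of $\oA$, and hence a combination of indicators of $\oA$-groups. By
Theorem~\ref{closure} it lies in~$\A$. Thus every orbit in $X$ has the form $uO$, and then $uX=X$.
\end{proof}

\section{Sufficiency in Theorem~\ref{main}}\label{s3}

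Let $t$ be a power of a prime~$\ell$. Call $\alpha$ a {\it $t$-position} if $\Z_\alpha^*$ has an
element of order~$t$. For $p\ne\ell$, the position $p^i$ is a $t$-position if and only if
$p\equiv1\pmod t$. For each prime $p$ that has a $t$-position, fix a character $\chi_{p,t}$ of
order $t$ whose conductor is the least such position. This conductor is $p$ unless $p=\ell$.

A {\it witness of order $t$} is a quadruple of primes of one of two types.
\begin{description}
\item[\rm Type 1:] $(p_1,p_2,p_3,p_4)$, where $\{p_1,p_2\}\cap\{p_3,p_4\}=\emptyset$, each prime $p$
occurs at most $\Omega_t(n_p)$ times, and $(p_3,p_4)\ne(\ell,\ell)$.
\item[\rm Type 2:] $(q,q,r,p)$, where $p,q,r$ are as in condition~(2) of Theorem~\ref{main}.
\end{description}
Condition~(1) of that theorem yields a witness of type~1, because the two pairs can be
interchanged. The {\it role} of a prime in a witness records the places that it occupies and whether
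it equals~$\ell$. There are at most $12$ roles. A family of witnesses is {\it compatible} if they
have the same type, each prime has the same role in all witnesses in which it occurs, and two
witnesses with a common prime have coprime orders.

The sufficiency follows from the next theorem for a single witness. The general case is needed in
Section~\ref{s5}.

\begin{theorem}\label{constr}
Given a nonempty compatible family of witnesses $w$ of orders $t_w$, there is an S-ring over $\Z_n$
with a basic set $X$ such that $Z=\prod_w\Z_{t_w}$ embeds in $D(X)$.
\end{theorem}
\begin{proof}
It is enough to construct the S-ring over a subgroup $G$ of $\Z_n$. Indeed, adding the basic set
$\Z_n\setminus G$ changes neither the orbits inside $G$ nor the group $D(X)$.

Let $i\in\{1,2,4\}$, or let $i=3$ and the type be~1. Denote the $i$th entry of $w$ by $w_i$, let $m_i$
be the least common multiple of the conductors of the characters $\chi_{w_i,t_w}$, and put
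$$
\iota_i(z)=\prod_w(\chi_{w_i,t_w})^{z_w},\qquad z\in Z.
$$
Witnesses with a common prime have coprime orders. Therefore
\begin{equation}\label{cond}
z_w\ne0\quad\Longrightarrow\quad w_i\text{ divides the conductor of }\iota_i(z).
\end{equation}
In particular, $\iota_i$ is injective. In type~2 let $m_3$ be the product of the distinct
primes~$w_3$. Let $m_0$ be $\gcd(m_1,m_2)$ divided by the product of its distinct prime divisors.

If $\ell$ occurs in a witness of $\ell$-power order, then it occurs in no other witness. Every other
prime divides each $m_i$ at most once. It follows from the definitions that $m_1m_2/m_0$ and $m_3m_4$
are coprime divisors of~$n$. Let $G_1$ and $G_2$ be the subgroups of these orders, and put
$G=G_1\times G_2$. Define $L\le U<G_1$ and $B<G_2$ by
$$
|U|=m_1,\qquad |G_1/L|=m_2,\qquad |B|=m_3.
$$
Then $|U/L|=m_0$, and every prime divisor of $m_2$ divides $|G_1/U|$. Put $V_3=B$, $V_4=G_2/B$ and
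$Y_{ik}=\{\iota_i(z)\iota_k(z):z\in Z\}$. We define S-rings $\B_k$ over $G_1\times V_k$ for $k=3,4$.

In type~1 put
$$
\B_k=\C(Y_{1k},U\times V_k)+\C(Y_{2k},(G_1/L)\times V_k).
$$
If the conductor of $\iota_1(z)$ or of $\iota_2(z)$ divides $m_0$, then by~\eqref{cond} we have
$w_1=w_2$ whenever $z_w\ne0$, and so $\iota_1(z)=\iota_2(z)$. Hence the two summands induce the same
S-ring on $(U/L)\times V_k$, and $\B_k$ is their generalized wreath product.

In type~2 we have $\iota_1=\iota_2$, $L=U$ and $|G_1|=m_1^2$. For each prime $q$ dividing $m_1$ choose
a witness $(q,q,r,p)$ and a character $\theta_q$ of order $q$ and conductor $q^2r$. Let $Y$ be the
group generated by the $\theta_q$, and put
$$
\B_3=\C(Y,G_1\times V_3),\qquad \B_4=\C(Y_{24},G_1\times V_4).
$$

In both types, every nontrivial character of an atom of $\B_k$ involves a prime divisor of $|G_2|$.
So the S-ring induced by $\B_k$ on $(G_1\times B)/B\cong G_1$ is spanned by indicators of subgroups.
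These subgroups do not depend on $k$: in type~1 they are those contained in $U$ or containing $L$, and
in type~2 they are all subgroups. Let $T$ be the complement of $[G_1/U]$. We can now form the
generalized wreath product
$$
\A=\B_3+\B_4[T].
$$

Let $x$ be a generator of~$G$. An atom of $\A$ that does not vanish at $x$ has upper group $G$, and so
belongs to $\B_4[T]$ and has character in $Y_{24}$. If this character were nontrivial, then the support
of the symbol would contain $|(G_1)_p|$ for some prime $p$ dividing~$m_2$. This position is not in~$T$.
Thus $Y_\A(x)=1$.

Fix $z\in Z$. Let $s_{ik}$ be the symbol of the atom with character $\iota_i(z)\iota_k(z)$ and upper
group $H_i\times H_k$, where $(H_1,H_2,H_3,H_4)=(U,G_1,B,G_2)$. Then $s_{14}\in E$. In type~1 also
$s_{13},s_{23}\in E$, and
$$
s_{24}=s_{14}\,s_{13}^{-1}s_{23}.
$$
In type~2 the set $\{q,q^2\}$ is an interval of $\A$ for each prime $q$ dividing $m_1$, and so
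$s_{24}s_{14}^{-1}$ is a product of shifts. In both types, $s_{24}\in R$ and the intervals that form its
support are intervals of~$\A$. The support is dense because all subgroups of $G$ containing $L\times B$
are $\A$-groups. By Theorem~\ref{closure} and Lemma~\ref{calc}(1), the group $Y_{\oA}(x)$ contains
$Y_{24}\cong Z$. It remains to apply Corollary~\ref{defect}.
\end{proof}

\section{Excluding the other prime powers}\label{s4}

Throughout this section $t=\ell^j$ satisfies neither condition of Theorem~\ref{main}, and $\A$ is an
S-ring over $\Z_n$. Let $N$ be the product of $\ell^{j-1}$ and the $\ell'$-part of $\varphi(n)$. The
group of $N$th powers $\Lambda^N=\prod_\alpha\Lambda_\alpha^N$ has nontrivial factors exactly at the
$t$-positions.

\begin{theorem}\label{power}
If $s\in E(\oA)$, then $s^N\in E$.
\end{theorem}

This implies the necessity in Theorem~\ref{main}. Indeed, take an atom of $\oA$ with section $U/L$,
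character $\chi$ and symbol $s$ that does not vanish at~$x$. The atom with upper group $U$ and character
$\chi^N$ has symbol $s^N$ and does not vanish at~$x$. Its section is an $\A$-section by Lemma~\ref{span}
and Theorem~\ref{closure}, so it lies in~$\A$. Hence $Y_{\oA}(x)^N\le Y_\A(x)$. By Corollary~\ref{defect},
$e(n)$ divides $N$, and $N$ is not divisible by~$t$.

To prove Theorem~\ref{power}, let $F$ be the set of all $y^N$, where $y$ is a shift or a symbol in
$E(\oA)$. By Theorem~\ref{closure} and Lemma~\ref{calc}(2), the elements of $F$ have dense supports.
Call a dense set $S$ {\it good} if, for symbols in $\Lambda^N$ supported in $S$, membership in $E$
depends only on the character. Call a sequence of sets $S_1,\ldots,S_m$ {\it acyclic} if for each $i>1$
there is $i'<i$ with
$$
S_i\cap(S_1\cup\dots\cup S_{i-1})\subseteq S_{i'}.
$$
This is the running intersection property. The next lemma adapts its standard use in passing from local
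to global consistency; see~\cite{BFMY}.

\begin{lemma}\label{tree}
Suppose that there is an acyclic sequence of good sets such that every element of $F$ is supported in one
of them. Then $s^N\in E$ for all $s\in E(\oA)$.
\end{lemma}
\begin{proof}
Let $S_1,\ldots,S_m$ be the sequence, and put
$$
M_i=\{y\in\Lambda^N:\supp y\subseteq S_i\},\qquad
R_i=\{y\in M_i:\kappa(y)\in\kappa(E\cap M_i)\}.
$$
Since $S_i$ is good, every symbol in $R_i$ lies in~$E$. If $y\in\Lambda^N$ is supported in a set
$S=[U/L]$, then there is a symbol at the top of $S$ with character $\kappa(y)$, and it lies in
$\Lambda^N$. For $S=S_i$ this shows, by Lemma~\ref{calc}(3), that $R_i$ is a group. For $S=S_i\cap S_k$ it
shows that
\begin{equation}\label{transfer}
R_i\cap M_k\le R_k.
\end{equation}

We prove by induction on $m$ that $(R_1\cdots R_m)\cap M_k=R_k$ for all $k\le m$. Let $m>1$, and let
$y'y''\in M_k$ with $y'\in R_1\cdots R_{m-1}$ and $y''\in R_m$. If $k<m$, then $y''$ is supported both in
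$S_m$ and in the union of the earlier sets, and so in $S_{m'}$. By~\eqref{transfer} we have
$y''\in R_{m'}$, and induction applies. If $k=m$, then in the same way $y'$ is supported in
$S_m\cap S_{m'}$. Hence $y'\in R_{m'}$ by induction, and $y'\in R_m$ by~\eqref{transfer}.

The $N$th power of each generator of $R$ lies in some $R_i$: it belongs to $F$, and it either lies in $E$
or has trivial character. So for $s\in E(\oA)\subseteq R$ we have $s^N\in R_1\cdots R_m$. Also
$s^N\in M_k$ for some~$k$. Thus $s^N\in R_k$, and therefore $s^N\in E$.
\end{proof}

Let $\pi$ be the set of primes that have a $t$-position. Since condition~(1) fails, one of the following
holds:
\begin{enumerate}
\item[(a)] $|\pi|\le3$, and each prime in $\pi$ has exactly one $t$-position,
\item[(b)] $|\pi|=1$,
\item[(c)] $\pi=\{p,q\}$, where $p$ has exactly one $t$-position and $q$ has at least two.
\end{enumerate}
Suppose that a prime $p$ has exactly one $t$-position~$\alpha$. Then $\alpha=n_p$, so the $N$th power of
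every shift at $p$ is trivial. If $p\ne\ell$ then $\alpha=p$, and if $p=\ell$ then
$|\Lambda_\alpha^N|=\ell$. In both cases the nontrivial characters in $\Lambda_\alpha^N$ have a common
conductor, and so occupy the same interval. We denote this interval by~$P_p$.

The next two lemmas concern case~(c), where we write $P=P_p$. Call a $q$-interval {\it firm} if it is an
interval of $\A$ of length one, or if it is contained in a $q$-interval $I$ such that $I$ or $P\cup I$ is
the support of a symbol in~$E$. Firm intervals are flat by Lemma~\ref{calc}(2).

\begin{lemma}\label{firm}
In case~{\rm(c)}, the $q$-part of the support of an element of $F$ is empty or firm.
\end{lemma}
\begin{proof}
Let $q\ne\ell$. Then $q\equiv1\pmod t$ and $q^2$ divides~$n$. We show that every $q$-interval of $\A$ is
firm. Suppose that the $q$-part $I$ of the support of $u\in E$ has length at least two. The $q$-primary
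component of $u$ is a power of $u$, so it lies in~$E$. Its support still has $q$-part $I$, and any other
prime occurring in it is congruent to $1$ modulo~$q$. Since condition~(2) fails, such a prime must be~$p$.
In that event $p>q>\ell$, so that $n_p=p$ and $P=\{p\}$. Thus the support is $I$ or $P\cup I$.

Let $q=\ell$. For a character $\psi$ of conductor $\ell^b$, we have $\psi^N\ne1$ if and only if $\ell^b$ is
a $t$-position, and then $\psi^N$ has conductor $\ell^{b-j+1}$. Let $y$ be a shift or a symbol in $E(\oA)$
such that $y^N$ is nontrivial at~$\ell$. The $\ell$-part $J$ of $\supp y$ lies in the $\ell$-part $I$ of
$\supp u$ for some $u\in E$. Taking $N$th powers shortens both $J$ and $I$ by $j-1$. The support of $u^N$
is an $\ell$-interval, possibly together with~$P$. As $\supp u$ is flat, this $\ell$-interval can be moved
to any place inside $I$ without leaving~$E$. In particular, it can be made to cover the $\ell$-part of
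$\supp y^N$.
\end{proof}

\begin{lemma}\label{good}
In case~{\rm(c)}, if $J$ is empty or firm and $P\cup J$ is dense, then $P\cup J$ is good.
\end{lemma}
\begin{proof}
If $|J|\le1$, then a symbol in $\Lambda^N$ supported in $P\cup J$ is determined by its character. If
$P\cup J$ lies in the support of a symbol in $E$, then it is flat. So assume that $J\subseteq I$, where the
$q$-interval $I$ is the support of a symbol in $E$ with character~$\theta$. Among the conductors of the
powers of $\theta$ are all $q^b$ with $b_0\le b\le|I|$, where $b_0=2$ for odd $q$ and $b_0=3$ for $q=2$.
Since $I$ is flat, every subinterval of $I$ of length at least $b_0$ is the support of a symbol in~$E$.

It suffices to consider symbols $s,s'\in\Lambda^N$ supported in $P\cup J$ that have the same character and
whose $q$-intervals differ by one step, and to show that $s\in E$ implies $s'\in E$. If they do not involve
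$p$, this follows from the flatness of~$I$. Otherwise let $J'$ be the union of their $q$-intervals. Then
$|J'|\ge b_0$, so $J'=\supp u$ for some $u\in E$. The symbols $s$ and $u$ are both at the top or both at the
bottom of the dense set $P\cup J'$. At the prime $q$, the conductor of $\kappa(u)$ is larger than that of
$\kappa(s)$. Hence the symbol in $E$ with character $\kappa(s)\kappa(u)$ given by Lemma~\ref{calc}(3) has
support $P\cup J'$. This set is therefore flat, and $s'\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{power}]
We may assume that $F\ne\{1\}$. In each case we give a sequence as in Lemma~\ref{tree}.

In case~(a) the map $\kappa$ is injective on $\Lambda^N$, so every dense set is good. Consider the graph
whose vertices are the dense sets $P_p$, two of them being adjacent if their union is dense. The support of
an element of $F$ is the union of a clique. If the graph is a triangle, then the union of its vertices is
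dense by Lemma~\ref{calc}(4), and this one set suffices. Otherwise the graph is a forest on at most three
vertices, and its edges and isolated vertices give an acyclic sequence.

In case~(b), let $\pi=\{q\}$ and take the maximal $q$-intervals of $\A$ in increasing order. They are flat,
and each element of $F$ is supported in one of them by Theorem~\ref{closure}.

In case~(c), let $I_1,\ldots,I_m$ be the maximal firm intervals in increasing order. Both their bottoms and
their tops increase, so this sequence is acyclic. If $P$ is not dense, then no element of $F$ involves $p$,
and the sequence suffices by Lemma~\ref{firm}.

Let $P$ be dense, and let $\Pi$ be the set of positions at $q$ that are comparable with no position of~$P$.
Since $\preceq$ is transitive and $q^i\preceq q^{i+1}$, the set $\Pi$ is empty or an interval. By
Lemmas~\ref{calc}(4) and~\ref{good}, the sets $P$ and $P\cup(I_i\cap\Pi)$ are good. By
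Lemmas~\ref{calc}(4) and~\ref{firm}, every element of $F$ is supported in one of these sets or in some~$I_i$.

If $\Pi$ is empty or lies in some $I_i$, take $I_1,\ldots,I_m,P\cup\Pi$. Otherwise no $I_i$ has positions
both above and below~$\Pi$. In this case start with
$$
P,\quad P\cup(I_1\cap\Pi),\quad\ldots,\quad P\cup(I_m\cap\Pi).
$$
Append the $I_i$ that have a position above $\Pi$, in increasing order, and then those that have a position
below $\Pi$, in decreasing order. In each of these two groups, the first interval $I_i$ meets the union of
the preceding sets inside $I_i\cap\Pi$, and every later interval meets it inside its immediate predecessor.
So the sequence is acyclic. The omitted $I_i$ lie in $\Pi$ and are contained in the initial sets.
\end{proof}

\section{Proof of Theorem~\ref{size}}\label{s5}

The group $D(X)$ is a section of the abelian group $\Z_n^*$, and so is isomorphic to a subgroup of it. Its
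exponent divides $e(n)$. Therefore $|D(X)|$ divides $\Delta(n)$.

\begin{proof}[Proof of statement~{\rm(1)}]
For a prime $\ell$ dividing $e(n)$, let $t$ and $\Delta_\ell$ be the $\ell$-parts of $e(n)$ and $\Delta(n)$.
Order the primes $p\equiv1\pmod\ell$ dividing $n$ so that the numbers $\gcd(p-1,t)$ form a sequence
$g_1\ge g_2\ge\cdots$. Cut the list into consecutive quadruples, discarding the remainder. The $i$th
quadruple is a witness of type~1 and order $g_{4i}$. The congruence $u^t\equiv1\pmod{n_\ell}$ has at most
$t^2$ solutions, so
$$
\Delta_\ell\le t^2\prod_ig_i\le t^5\Bigl(\prod_ig_{4i}\Bigr)^4.
$$
By the necessity in Theorem~\ref{main}, there is a witness of order~$t$. Select either this witness or the
above quadruples, so that the product of the selected orders is at least $\Delta_\ell^{1/9}$.

Do this for every~$\ell$. For one of the two types, the orders of the selected witnesses of that type have
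product at least $\Delta(n)^{1/18}$. Assign to each prime one of the $12$ roles, uniformly and independently.
Keep the witnesses of that type in which all primes have their assigned roles. They form a compatible family,
and each witness is kept with probability at least $12^{-4}$. Taking the expectation of $\sum\log t_w$ and
applying Theorem~\ref{constr}, we get $d(n)\ge\Delta(n)^c$ with $c=1/(18\cdot12^4)$.
\end{proof}

For statement~(2) we need another construction. In the rest of this section $t$ runs over the prime powers
greater than~$1$, the prime dividing $t$ is denoted by $\ell$, and $\omega_t$ is the number of prime divisors
$p\equiv1\pmod t$ of~$n$.

\begin{lemma}\label{grid}
Let $a\ge2$, and distribute the prime divisors of $n$ into $a^2+1$ classes. Let $k_t$ be the least number of
primes $p\equiv1\pmod t$ in a class. Then
$$
\log d(n)\ge(a-1)^2\sum_tk_t\log\ell.
$$
\end{lemma}
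\begin{proof}
Let $Z$ be the abelian group that has, for each $t$, exactly $k_t$ primary cyclic factors of order divisible
by~$t$. Then $\log|Z|=\sum_tk_t\log\ell$. For each class, $Z$ embeds in the group of characters modulo the
product of the primes of that class. Denote these $a^2+1$ embeddings by $\beta_i$, $\gamma_j$ for
$1\le i,j\le a$ and $\delta_{ij}$ for $2\le i,j\le a$. Put $\delta_{ij}=1$ if $i=1$ or $j=1$, and
$y_{ij}(z)=\beta_i(z)\gamma_j(z)\delta_{ij}(z)$.

Write the largest subgroup of $\Z_n$ of squarefree order as $B\times C\times H$, the factors corresponding to
the three kinds of classes. Let $B_i\le B$ correspond to the classes of $\beta_1,\ldots,\beta_i$, and define
$C_j\le C$ likewise. Put
$$
\A=\sum_{i,j=1}^a\C\bigl(y_{ij}(Z),\,(B_i/B_{i-1})\times(C_j/C_{j-1})\times H\bigr).
$$
For $z\ne0$ the character $y_{ij}(z)$ involves primes of both $B$ and~$C$. So for fixed $j$, all summands
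induce on $(C_j/C_{j-1})\times H$ the span of all indicators of subgroups, and the sum over $i$ is an iterated
generalized wreath product. For the same reason, these sums induce on $B\times H$ one and the same span of
indicators. Thus $\A$ is an S-ring.

Let $x$ generate~$H$. Every atom of $\A$ with nontrivial character vanishes at $x$, so $Y_\A(x)=1$. The order of
the group is squarefree, so symbols can be identified with characters. We have
$$
\delta_{ij}(z)=y_{ij}(z)\,y_{11}(z)\,y_{i1}(z)^{-1}y_{1j}(z)^{-1}\in R.
$$
All subgroups of $H$ are $\A$-groups. By Theorem~\ref{closure}, the group $Y_{\oA}(x)$ contains all
$\delta_{ij}(Z)$, and so has order at least $|Z|^{(a-1)^2}$. Apply Corollary~\ref{defect}, and pass to $\Z_n$ as
in the proof of Theorem~\ref{constr}.
\end{proof}

\begin{proof}[Proof of statement~{\rm(2)}]
We may assume that $\varepsilon<1$. Choose $a$ with $(a-1)^2/(a^2+1)\ge1-\varepsilon/2$, and distribute the primes
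uniformly and independently. For fixed $t$, the numbers of primes $p\equiv1\pmod t$ in the classes have mean
$\omega_t/(a^2+1)$, and their variances sum to at most~$\omega_t$. So the expectation of $(a-1)^2k_t$ is at least
$$
(1-\varepsilon/2)\omega_t-(a-1)^2\sqrt{\omega_t}\ \ge\ (1-\varepsilon)\omega_t-C',
$$
where $C'$ depends only on~$\varepsilon$. Apply Lemma~\ref{grid}, keeping only the terms with $t\mid e(n)$. The
statement follows because $\sum_{t\mid e(n)}\log\ell=\log e(n)$ and
\begin{equation}\label{logD}
0\le\log\Delta(n)-\sum_{t\mid e(n)}\omega_t\log\ell\le2\log e(n).
\end{equation}
The middle term in~\eqref{logD} is the contribution of the $\ell$-parts of the groups $\Z_{n_\ell}^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{typical}]
Choose $n\le x$ uniformly at random, and put $k=\log\log x$. Uniformly for $t\le x$ one has~\cite{Pom}
$$
\sigma_t:=\sum_{p\le x,\ p\equiv1\ (\mathrm{mod}\ t)}\frac1p=\frac{k+O(\log t)}{\varphi(t)}.
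$$
By the Tur\'an--Kubilius inequality \cite[Chapter~III.3]{T}, the mean of $|\omega_t-\sigma_t|$ is
$O(\sqrt{\sigma_t})$. The mean of $\omega_t(\omega_t-1)$ is at most $\sigma_t^2$. The estimates of Chebyshev and
Mertens now show that
$$
\Bigl|\sum_{t\le k}\omega_t\log\ell-k\log k\Bigr|
\qquad\text{and}\qquad
\sum_{t>k,\ \omega_t\ge2}\omega_t\log\ell
$$
both have mean $O(k)$. Hence both are $o(k\log k)$ with probability $1-o(1)$.

If $t\mid e(n)$, then by Theorem~\ref{main} at least two primes have $t$-positions. So either $\omega_t\ge2$ or
$\ell t\mid n$. The probability that $\ell t\mid n$ for some $t>k$ is $o(1)$. If $t\nmid e(n)$, then
$\omega_t\le3$. Since $\sum_{t\le k}\log\ell=O(k)$, we conclude from~\eqref{logD} that with probability $1-o(1)$
$$
\log e(n)=o(k\log k),\qquad \log\Delta(n)=(1+o(1))\,k\log k.
$$
By Theorem~\ref{size}, the latter formula also holds for $\log d(n)$.
\end{proof}

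\section{Auxiliary statements on S-rings}\label{s6}

We use the structure theorem of Leung and Man~\cite{LM} in the form given in
\cite[Theorems~4.1 and~4.2]{EP12}. In an S-ring over a cyclic group, the basic sets that contain a generator all
have the same group of periods, called the {\it radical}. If the radical is nontrivial, then the S-ring is a
generalized wreath product of S-rings over smaller groups. If it is trivial, then the S-ring is the tensor product
of a normal S-ring and S-rings of rank~$2$. Every normal S-ring over a cyclic group is cyclotomic. Here
{\it normal} means that each automorphism fixing $0$ is multiplication by a unit.

Up to a nonzero constant, an atom is the tensor product of atoms of the Sylow subgroups, with sections $U_p/L_p$
and characters~$\chi_p$. Since $\chi$ is primitive, the group of periods of the atom is exactly~$L$.

\begin{proof}[Proof of Lemma~\ref{span}]
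Cyclotomic S-rings and S-rings of rank~$2$ are spanned by atoms. This property is preserved by tensor products and
by sums. So the first statement follows by induction on~$n$.

Let $\xi\in\A$ have section $U/L$ and character~$\chi$. The group $U$ is generated by the set on which $\xi\ne0$, and
$L$ is the intersection of the groups of periods of the level sets of~$\xi$. So both are $\A$-groups. An element $g$
of the radical of $\A_{U/L}$ satisfies $\xi(x+g)=\xi(x)$ for all generators $x$ of $U/L$. These are all the points of
$U/L$ at which $\xi\ne0$, so $g$ is a period and hence $g=0$. Thus the radical is trivial. If $\A_{U/L}$ had a tensor
factor of rank~$2$, then $\chi_p=1$ for the primes $p$ dividing the order of that factor, contrary to primitivity. So
$\A_{U/L}$ is normal, and therefore cyclotomic.
\end{proof}

We record how atoms multiply in a cyclic $p$-group. Let $\xi,\xi'$ have upper groups $U\le U'$ and characters
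$\chi,\chi'$. An atom with nontrivial character vanishes off the generators of its upper group. Hence
\begin{equation}\label{rule}
\xi\xi'=
\begin{cases}
0,&\text{if $U<U'$ and $\chi'\ne1$},\\
1_U-1_{pU},&\text{if $U=U'$ and $\chi'=\chi^{-1}\ne1$},\\
\text{the atom given by $U$ and $\chi\chi'$},&\text{otherwise}.
\end{cases}
\end{equation}
For arbitrary $n$, the formula for the Gauss sums of a primitive character shows that the Fourier transform of the atom
$(U/L,\chi)$ is a nonzero multiple of the atom $(L^\perp/U^\perp,\chi^{-1})$. So convolution obeys the mirror image
of~\eqref{rule}, up to nonzero coefficients: lower groups replace upper groups, and inclusions are reversed.

\begin{proof}[Proof of Lemma~\ref{calc}]
(1) The necessity follows from Lemma~\ref{span}. Conversely, let $\xi\in\A$, and let $\xi'$ be an atom with the same
symbol whose section $U'/L'$ is an $\A$-section. The two atoms have the same Sylow factors at the primes dividing the
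conductor. At the other primes their factors are indicators of subgroups. Checking prime by prime, we see that $\xi'$ is
a nonzero multiple of $(\xi*1_{L'})\,1_{U'}\in\A$.

(2) This follows from (1) and Lemma~\ref{span}, since membership of an atom in a cyclotomic S-ring depends only on its
character.

(3) Choose $U/L$ as in the definition of the density of~$S$. By~(1), two symbols of $E$ at the top of $S$, with characters
$\chi$ and $\chi'$, belong to atoms of $\A$ with upper group~$U$. The product of these atoms vanishes outside $U$ and is
given by $\chi\chi'$ on the generators of~$U$. So its expansion involves the atom with upper group $U$ and character
$\chi\chi'$. This atom lies in $\A$ by Lemma~\ref{span}. For symbols at the bottom, use convolution and the Fourier
transform. The statement on powers is obtained by taking $S=\supp s$.

(4) Let $[U/L]$ be dense, with all intermediate subgroups being $\A$-groups. The groups $L+U_p$ show that its positions at
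distinct primes are incomparable. Conversely, let $S_i=[U_i/L_i]$, $i=1,2$, be dense sets written in this way, with no
comparable positions between them. After intersecting with the smallest $\A$-group whose positions include $S_i$, we may
assume that $U_i$ is this group. Then $[U_i]$ consists of the $\alpha$ such that $\alpha\preceq\beta$ for some
$\beta\in S_i$. So $[U_1]\cap S_2=[U_2]\cap S_1=\emptyset$, and
$$
S_1\cup S_2=[(U_1+U_2)/(L_1+L_2)].
$$
Every intermediate subgroup of this section is a sum of two $\A$-groups.

(5) By~\eqref{rule} and its mirror image, each atom occurring in either product of two atoms has its symbol supported in
the union of the supports of their symbols. The remaining axioms are clear from~\eqref{eigen}.
\end{proof}

\section{The schurian closure}\label{s7}

Here we prove Theorem~\ref{closure}. Let $\Gamma$ be the stabilizer of $0$ in $\aut(\A)$. A permutation $f$ fixing $0$ lies
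in $\Gamma$ if and only if $\xi(f(x)-f(y))=\xi(x-y)$ for all atoms $\xi\in\A$ and all $x,y$. A function lies in $\oA$ if and
only if it is $\Gamma$-invariant.

We identify $G$ with a subgroup of $\mathbb Q/\Z$, and write the $p$-component of $x\in G$ as $\sum_hx_hp^{-h}$ with digits
$0\le x_h<p$. The group $\Lambda$ is dual to $\prod_\alpha\Z_\alpha^*$ under the pairing
$\langle y,\mu\rangle=\prod_\alpha y_\alpha(\mu_\alpha)$.

\begin{lemma}\label{wreath}
Let $\alpha=p^i$ and $\beta=q^j$ be positions with $p\ne q$ or $i<j$. Suppose that the section $U/L$ of every atom of $\A$
satisfies $\alpha\in[L]$ or $\beta\notin[U]$. Then the same holds for~$\oA$.
\end{lemma}
\begin{proof}
Let $H$ be the largest subgroup with $\beta\notin[H]$, and let $g\in H$ have order~$\alpha$. Each atom of $\A$ has period $g$
or vanishes outside~$H$. So $\Gamma$ contains the permutation that fixes $H$ pointwise and adds $g$ to all other elements.

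Let $\xi\in\oA$ have section $U/L$ and character $\chi$, with $\beta\in[U]$. Then $\xi(x+g)=\xi(x)$ for all generators $x$
of~$U$. The $p$-factor of $\xi$ satisfies the same equality on the generators of~$U_p$. If $\chi_p=1$, this gives
$g\in U_p=L_p$. Otherwise the $p$-factor is nonzero exactly on these generators, so $g$ is a period of it, and again
$g\in L_p$.
\end{proof}

\begin{lemma}\label{groups}
Every $\oA$-group is an $\A$-group, and every interval of $\oA$ of length at least two is an interval of~$\A$.
\end{lemma}
\begin{proof}
The second statement follows from Lemma~\ref{wreath}, applied to the bottom and top of an interval that is not an interval
of~$\A$.

Let $H$ be an $\oA$-group. We claim that for each $p$ some $\A$-group has Sylow subgroup~$H_p$. Otherwise $|H_p|=p^h$ lies
strictly between $1$ and $n_p$, and by Lemma~\ref{span} each atom of $\A$ has $|U_p|<p^h$ or $|L_p|>p^h$. Interchanging the
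digits $x_h$ and $x_{h+1}$ then defines an element of~$\Gamma$. It does not preserve $H$, a contradiction.

Now let $\alpha\preceq\beta$ and $\beta\in[H]$. If these are powers of the same prime, then $\alpha\in[H]$ by the claim.
Suppose that $\beta$ is a power of $q$ and $\alpha$ is not. If an atom of $\A$ has $\beta\in[U]$, then $L+U_q$ is an
$\A$-group having the position $\beta$, and so $\alpha\in[L]$. By Lemma~\ref{wreath} for the atom $1_H$, we get
$\alpha\in[H]$. Thus for each $\beta\in[H]$, the smallest $\A$-group having the position $\beta$ lies in~$H$. So $H$ is a sum
of $\A$-groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure}]
We first prove the necessity. Let $\mu$ annihilate~$R$. Define $f_\mu$ on each Sylow subgroup by
$$
\sum_hx_hp^{-h}\ \longmapsto\ \sum_h\mu_{p^h}\,x_hp^{-h}.
$$
Maps of this kind are the generalized multipliers of Muzychuk~\cite{M}. The order of the difference of two elements of a Sylow
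subgroup is determined by the last digit in which they differ, and $f_\mu$ preserves this order. In particular, $f_\mu$ is a
permutation.

Let $\{p^{i+1},\ldots,p^j\}$ be an interval of $\A$ or an interval of length one. Since $\mu$ annihilates the shifts,
$\mu_{p^h}\equiv\mu_{p^j}\pmod{p^{h-i}}$ for $i<h\le j$. So on differences of order dividing $p^j$, the map $f_\mu$ acts as
multiplication by $\mu_{p^j}$ modulo the subgroup of order~$p^i$. Consequently
\begin{equation}\label{act}
\xi(f_\mu(x)-f_\mu(y))=\langle s,\mu\rangle\,\xi(x-y)
\end{equation}
for each atom $\xi$ whose symbol $s$ occupies such an interval at each of its primes. By Lemma~\ref{groups} this covers all
atoms of~$\oA$. Applied to the atoms of $\A$, equality~\eqref{act} gives $f_\mu\in\Gamma$. Applied to those of $\oA$, it then
gives $\langle s,\mu\rangle=1$ for all $s\in E(\oA)$. By duality, $E(\oA)\subseteq R$.

If an element of $R$ has a nontrivial coordinate at $\alpha$, then so does a generator of $R$, and $\{\alpha\}$ is an interval
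of~$\A$. Together with Lemmas~\ref{groups} and~\ref{span}, this proves the first sentence of the theorem and the necessity in
the second.

For the sufficiency, let $f\in\Gamma$ and let $I$ be a $p$-interval of~$\A$. By Lemma~\ref{span}, $I=[U/L]$ for an $\A$-section
inside a normal one. So $f$ acts on $U/L$ as multiplication by a unit $u_I$ modulo $p^{|I|}$. It acts in the same way on any
other $\A$-section $U'/L'$ with $[U'/L']=I$, because the natural maps from $(U\cap U')/(L\cap L')$ to the two sections are
isomorphisms that commute with~$f$. It follows that $u_J\equiv u_I\pmod{p^{|J|}}$ for every subinterval $J$ of~$I$.

For a position $\alpha$, let $\mu_\alpha$ be a lift of $u_I$, where $I$ is the longest interval of $\A$ with top~$\alpha$. If
there is no such interval, put $\mu_\alpha=1$. The above congruences show that $\mu$ annihilates the shifts.

Let $s$ be a symbol whose support is dense and is an interval of $\A$ at each of its primes. Choose an atom $\xi$ with symbol
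$s$ and section $U/L$ such that all intermediate subgroups are $\A$-groups. For each prime $p$ dividing $|U/L|$, the map $f$
acts on the largest $p$-quotient of $U/L$ as multiplication by $\mu_{|U_p|}$. The group $U/L$ is the direct product of these
quotients. Therefore
$$
\xi\circ f=\langle s,\mu\rangle\,\xi.
$$
If $s\in E$, then $\xi\in\A$, and so $\langle s,\mu\rangle=1$. Hence $\mu$ annihilates~$R$. Thus $\xi\circ f=\xi$ whenever
$s\in R$. Since $f\in\Gamma$ was arbitrary, in that case $\xi\in\oA$ and $s\in E(\oA)$.
\end{proof}

\end{document}
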